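\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{req}[theo]{Remark}
\numberwithin{equation}{section}

\title{\textbf{Joint spectrum of the exponents of simultaneous approximation to the powers of a real number}}
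\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exponent $\lambda_n(\xi)$ measures the simultaneous rational approximation to $\xi,\xi^2,\ldots,\xi^n$. In 2010, Bugeaud asked whether three elementary inequalities characterize the sequences $(\lambda_n(\xi))_{n\geq 1}$. This is known to fail for large exponents. We prove that it holds in the range $\lambda_n\leq 1/\floor{(2n+1)/3}$, $n\geq2$. In particular, all the $\lambda_n(\xi)$ with $n\geq 2$ can be prescribed independently in the intervals $[\frac1n,\frac1{n-1}]$, and these intervals are best possible. The proof solves the corresponding problem for power series and carries the solution over to real numbers.
\end{abstract}

\section{Introduction}

A classical way to study a real number $\xi$ is to approximate its first powers by rational numbers with a common denominator. The following exponents were introduced for this purpose by Bugeaud and Laurent \cite{BL}. We write $\|\cdot\|_\Z$ for the distance to the nearest integer.

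\begin{defi}
Let $n\geq1$ and $\xi\in\R$. The exponent $\lambda_n(\xi)$ is the supremum of the real numbers $\lambda$ for which
$$\max_{i\in\llbracket1,n\rrbracket}\|q\xi^i\|_\Z\leq q^{-\lambda}$$
has infinitely many solutions in positive integers $q$. The \emph{joint spectrum} is the set of the sequences $(\lambda_n(\xi))_{n\geq1}$ with $\xi$ transcendental.
\end{defi}

We call $\xi$ \emph{typical} if $\lambda_n(\xi)=1/n$ for every $n$. Almost every real number is typical, by Sprind\v{z}uk's theorem \cite{Sprindzuk} and Khintchine's transference principle. Every sequence $(\lambda_n)$ in the joint spectrum satisfies
\begin{align}\label{eq_conditions}
\forall\, k,n\geq1,\qquad \lambda_n\geq\lambda_{n+1},\qquad \lambda_n\geq\frac1n,\qquad \lambda_{kn}\geq\frac{\lambda_k-n+1}{n}.
\end{align}
The second inequality is Dirichlet's theorem. The third one is due to Bugeaud \cite{Bugeaud}, who asked in the same paper whether every sequence satisfying \eqref{eq_conditions} belongs to the joint spectrum. Schleischitz \cite{Schleischitz} showed that large exponents obey further relations.

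\begin{theo}[Schleischitz 2016]
If $\xi$ is transcendental and $\lambda_n(\xi)>1$, then $\lambda_n(\xi)=\frac{\lambda_1(\xi)-n+1}{n}$.
\end{theo}

Other inequalities between different degrees are proved in \cite{BB} and \cite{Schleischitz_up}. Small exponents have been studied by metric methods, one degree at a time. Beresnevich \cite{Beresnevich} bounded from below the Hausdorff dimension of $\{\xi\mid\lambda_n(\xi)\geq\lambda\}$ for $\frac1n\leq\lambda<\frac{3}{2n-1}$, and Beresnevich and Yang \cite{BY} proved that this bound is sharp for $\lambda$ close to $\frac1n$. These results do not determine the other exponents of the numbers in question. For Mahler's exponents, which are dual to the $\lambda_n$, R.~C.~Baker \cite{Baker} prescribed whole sequences of sufficiently large values.

We answer Bugeaud's question positively as long as $\lambda_n$ stays below about $3/2$ times its typical value.

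\begin{theo}\label{theo_main}
Let $(\lambda_n)_{n\geq1}$ be a sequence of real numbers such that
\begin{align}\label{eq_range}
\forall\, n\geq2,\qquad \lambda_n\leq\max\left(\frac{1}{\floor{(2n+1)/3}},\ \frac{\lambda_1-n+1}{n}\right).
\end{align}
There exists a transcendental real number $\xi$ with $\lambda_n(\xi)=\lambda_n$ for all $n\geq1$ if, and only if, \eqref{eq_conditions} holds.
\end{theo}

The first term in \eqref{eq_range} is the largest unit fraction not exceeding Beresnevich's bound $\frac3{2n-1}$. The theorem determines exactly how far the exponents can move independently from their typical values.

\begin{cor}\label{cor_box}
The joint spectrum contains
$$[1,2]\times\prod_{n\geq2}\left[\frac1n,\frac1{n-1}\right].$$
This is the largest Cartesian product that is contained in the joint spectrum and contains $(1/n)_{n\geq1}$. In particular, the image of $\xi\mapsto(\lambda_1(\xi),\ldots,\lambda_n(\xi))$ has non-empty interior for every $n$.
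\end{cor}

We do not determine the whole joint spectrum. For any $n\geq3$, Theorem~\ref{theo_main} becomes false if the first term in \eqref{eq_range} is replaced with a number larger than $2/n$ (Remark~\ref{req_limit}). We leave the intermediate range open.

The difficulty is to create a very good approximation in one degree without creating unwanted ones in the other degrees. We do this first for power series over $\Q$, where the absence of good approximations is a Zariski open condition. We construct an irreducible family of series that all have a good approximation in degree $n$. Each open condition can then be checked separately, near a suitable binomial series $(1+z)^{h/k}$. The family comes from replacing the curve $(\xi,\ldots,\xi^n)$ with its tangent line, as in \cite{Beresnevich}. The use of binomial series to control Pad\'e approximation goes back to Mahler, see \cite{Mahler}. To pass to real numbers we substitute $z=1/T$ with $T$ a large integer, and we use the non-divergence estimate of Kleinbock and Margulis \cite{KM}.

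\bigskip
Section~\ref{sect_tools} collects the tools from the geometry of numbers. The power series are constructed in section~\ref{sect_series} and the real numbers in section~\ref{sect_real}. Theorem~\ref{theo_main} and Corollary~\ref{cor_box} are proved in section~\ref{sect_proofs}.

\section{Tools}\label{sect_tools}

For $m\geq1$, let $\Lambda_m\simeq\Z^{m+1}$ be the lattice of linear forms $x$ on $\R[X]_{\leq m}$ such that $x_i=x(X^i)$ is an integer for all $i\in\llbracket0,m\rrbracket$. For $\xi\in\R$ and $t\geq0$ we set
\begin{align*}
\|x\|_{t,\xi}&=\max\big(e^{-t}|x_0|,\ |x(X-\xi)|,\ \ldots,\ |x((X-\xi)^m)|\big),\\
\psi_m(t,\xi)&=-\log\min_{x\in\Lambda_m\setminus\{0\}}\|x\|_{t,\xi}.
\end{align*}
The function $\psi_m(\cdot,\xi)$ is non-decreasing and $1$-Lipschitz. The polynomials $(X-\xi)^i$ and $X^i-\xi^i$, for $i\in\llbracket1,m\rrbracket$, form two bases of the same space. Therefore, uniformly for $\xi$ in a bounded set,
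\begin{align}\label{eq_compare}
\|x\|_{t,\xi}\asymp\max\big(e^{-t}|x_0|,\ |x_1-x_0\xi|,\ \ldots,\ |x_m-x_0\xi^m|\big).
\end{align}
Expanding $(X-\xi')^i$ in powers of $X-\xi$ gives $\|x\|_{t,\xi'}\leq2^m\|x\|_{t,\xi}$ when $|\xi-\xi'|\leq e^{-t}$. Hence
\begin{align}\label{eq_stable}
|\xi-\xi'|\leq e^{-t}\quad\Longrightarrow\quad|\psi_m(t,\xi)-\psi_m(t,\xi')|\leq m.
\end{align}

\begin{lem}\label{lem_limsup}
For every $\xi\in\R$ we have
$$\limsup_{t\to+\infty}\frac{\psi_m(t,\xi)}{t}=\frac{\lambda_m(\xi)}{1+\lambda_m(\xi)},$$
the right-hand side being $1$ if $\lambda_m(\xi)=+\infty$.
\end{lem}

\begin{proof}
Both sides equal $1$ if $\xi\in\Q$, so let $\xi$ be irrational. If $\max_i\|q\xi^i\|_\Z\leq q^{-\lambda}$ with $\lambda>0$, then \eqref{eq_compare} gives $\psi_m((1+\lambda)\log q,\xi)\geq\lambda\log q-O(1)$. Conversely, suppose that $x\neq0$ and $\|x\|_{t,\xi}\leq e^{-\theta t}$, with $0<\theta<1$ and $t$ large. Then $1\leq|x_0|\leq e^{(1-\theta)t}$ and
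$$\max_i\|x_0\xi^i\|_\Z\ll e^{-\theta t}\leq|x_0|^{-\theta/(1-\theta)}.$$
Since $\xi$ is irrational, $|x_0|$ tends to infinity with $t$.
\end{proof}

We denote by $|I|$ the Lebesgue measure of $I$. The next statement is Theorem~5.2 of \cite{KM} for polynomial maps, whose coordinates are good functions by Proposition~3.2 of \cite{KM}. All norms in it are supremum norms.

\begin{theo}[Kleinbock--Margulis 1998]\label{theo_KM}
For $m\geq1$ there exist $c,\alpha>0$ with the following property. Let $A:\R\to\GL_{m+1}(\R)$ have polynomial entries of degree at most $m$, let $I$ be a bounded interval and let $0<\delta\leq\rho\leq\frac1{m+1}$. Assume that
$$\sup_{u\in I}\|A(u)v_1\wedge\ldots\wedge A(u)v_r\|\geq\rho$$
for all linearly independent $v_1,\ldots,v_r\in\Z^{m+1}$. Then the set of $u\in I$ for which $A(u)\Z^{m+1}$ contains a non-zero vector of norm less than $\delta$ has measure at most $c(\delta/\rho)^\alpha|I|$.
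\end{theo}

We say that a function $f:\R\to\R$ is \emph{of type $m$} if $f(u)=-\log\min_{v\in\Z^{m+1}\setminus\{0\}}\|A(u)v\|$ for a polynomial map $A:\R\to\GL_{m+1}(\R)$ of degree at most $m$. For instance, $\psi_m(t,\cdot)$ is of type $m$.

\begin{lem}\label{lem_nondiv}
Let $m_0\geq1$ and $\eps>0$. There is a function $\kappa$, depending only on $m_0$ and $\eps$ and tending to $0$ at infinity, with the following property. Let $I$ be a compact interval. For $m\in\llbracket1,m_0\rrbracket$ and each integer $t\geq t_0$, let $f_{m,t}$ be of type $m$ and let $u_t\in I$. Then every $u\in I$ outside a set of measure at most $\kappa(t_0)|I|$ satisfies
$$f_{m,t}(u)\leq f_{m,t}(u_t)+\eps t\qquad\text{for all such $m$ and $t$.}$$
\end{lem}

\begin{proof}
Fix $m$ and $t$. After multiplying $A$ by a scalar we may assume that $f_{m,t}(u_t)=0$. Minkowski's theorem, applied to the sublattices of $A(u_t)\Z^{m+1}$, shows that the hypothesis of Theorem~\ref{theo_KM} holds with a $\rho$ depending only on $m$. The inequality therefore fails on a set of measure $O(e^{-\alpha\eps t}|I|)$. We sum over $m$ and $t$.
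\end{proof}

We now introduce the counterpart of $\psi_m$ for power series. We write $[z^i]g$ for the coefficient of $z^i$ in $g$. For positive integers $b$ and $m$, let
$$V_{b,m}=\{P\in\Q[z,X]\mid\deg_zP<b,\ \deg_XP\leq m\}.$$

\begin{defi}
Let $L\geq 1$. A series $\zeta\in\Q[[z]]$ is \emph{$(b,m,L)$-regular} if the map $V_{b,m}\to\Q[z]/(z^L)$, $P\mapsto P(z,\zeta)$, is surjective.
\end{defi}

This is a Zariski open condition on $\zeta$ modulo $z^L$, and it makes sense for complex coefficients as well. It is preserved when $b$ or $m$ increases.

\begin{lem}\label{lem_special}
Let $\zeta\in\Q[z]$ and $\zeta_T=\zeta(1/T)$. As the integer $T$ tends to infinity, with $\zeta,b,m,L$ fixed:
\begin{enumerate}[label=(\roman*)]
\item if $\zeta$ is not $(b,m,L)$-regular, then $\psi_m(L\log T,\zeta_T)\geq(b+1)\log T-O(1)$;
\item if $\zeta$ is $(b,m,L)$-regular, then $\psi_m(L\log T,\zeta_T)\leq b\log T+O(1)$.
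\end{enumerate}
\end{lem}

\begin{proof}
(i) There is a non-zero $y\in\Q[z]/(z^L)$ such that $[z^{L-1}]\,yz^i\zeta^j=0$ for all $i\in\llbracket0,b-1\rrbracket$ and $j\in\llbracket0,m\rrbracket$. Thus $y\zeta^j$ is congruent modulo $z^L$ to a polynomial $y_j$ of degree at most $L-b-1$, and $y_0\neq0$. Let $D$ be a common denominator of the coefficients of the $y_j$. The numbers $x_j=DT^{L-b-1}y_j(1/T)$ are integers, and for large $T$ they satisfy
$$0<|x_0|\ll T^{L-b-1},\qquad|x_j-x_0\zeta_T^j|\ll T^{-b-1}.$$
We conclude by \eqref{eq_compare}.

(ii) For $i\in\llbracket0,L-1\rrbracket$, choose $P_i\in V_{b,m}$ with $P_i(z,\zeta)\equiv z^i$ modulo $z^L$. Let $D\geq1$ be a common denominator of their coefficients. The polynomial $A_i(X)=DT^{b-1}P_i(1/T,X)$ has integer coefficients of size $O(T^{b-1})$, and
$$A_i(\zeta_T)=DT^{b-1-i}(1+O(1/T)).$$
Suppose that $x\in\Lambda_m\setminus\{0\}$ satisfies $\|x\|_{L\log T,\zeta_T}\leq\delta T^{-b}$, where $\delta\leq\frac1{2D}$ is a small constant. Then $x_0\neq0$, and Taylor's formula at $\zeta_T$ gives
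$$x(A_i)=x_0A_i(\zeta_T)+O(\delta/T).$$
The number $D|x_0|T^{b-1-i}$ is at least $1$ for $i=0$ and at most $\frac12$ for $i=L-1$. So it lies in $(\frac1{2T},\frac12]$ for some $i$. For this $i$ we get $0<|x(A_i)|<1$ if $\delta$ is small and $T$ is large. This is impossible since $x(A_i)$ is an integer.
\end{proof}

\section{Construction of power series}\label{sect_series}

In this section and the next one, we fix a sequence $(\theta_m)_{m\geq1}$ with $\frac1{m+1}\leq\theta_m<1$ for all $m$. In the end we will take $\theta_m=\lambda_m/(1+\lambda_m)$. For $n\geq1$ and a positive rational number $\gamma$, we consider the following property.

\medskip\noindent
$\HH(n,\gamma)$: \emph{There are arbitrarily large integers $N$, with $\gamma N\in\Z$, such that for every integer $R\geq1$ there exists $\zeta\in\Q[z]$ which is not $(\gamma N,n,N)$-regular, but is $(b,m,L)$-regular whenever}
$$m,L\in\llbracket1,R\rrbracket\qquad\text{\emph{and}}\qquad b\geq\theta_mL+m+n.$$

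For given $m$ and $L$ only the smallest $b$ matters, so there are finitely many conditions on $\zeta$. It is enough to satisfy them with a power series, which we can then truncate. The goal of this section is to prove the next two propositions.

\begin{prop}\label{prop_degree_one}
Assume that $1-\theta_m\leq m(1-\theta_1)$ for all $m$. Then $\HH(1,\gamma)$ holds for every rational $\gamma$ with $\frac12<\gamma\leq\theta_1$.
\end{prop}

\begin{prop}\label{prop_degree_n}
Assume that $(\theta_m)$ is non-increasing. Let $n$ and $k$ be integers with $\frac23(n+1)\leq k\leq n$. Then $\HH(n,\gamma)$ holds for every rational $\gamma\leq\theta_n$ with $\frac1{k+1}<\gamma<\frac1k$.
\end{prop}

\subsection{Binomial series}\label{subsect_binomial}

Let $w=1+z$ and $\eta=w^{h/k}\in\Q[[z]]$, where $h$ and $k$ are coprime positive integers. Fix $b$ and $m$. The space $V_{b,m}$ has the basis $w^iX^j$ with $(i,j)\in\llbracket0,b-1\rrbracket\times\llbracket0,m\rrbracket$. The substitution $X=\eta$ sends $w^iX^j$ to $w^\sigma$ with $\sigma=i+jh/k$. The pairs that give the same exponent $\sigma$ form a chain
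$$(i,j),\quad(i-h,j+k),\quad(i-2h,j+2k),\quad\ldots$$
and we call the number of its terms the multiplicity of $\sigma$.

For $\nu\geq0$, let $W_\nu$ be the space spanned by the $w^\sigma$ such that $\sigma$ has multiplicity greater than $\nu$. Let $d_\nu$ be the number of these exponents. A Vandermonde determinant shows that
\begin{align}\label{eq_vandermonde}
\text{the reduction map } W_\nu\longrightarrow\Q[z]/(z^{d_\nu})\text{ is bijective.}
\end{align}
We write $u_+=\max(u,0)$. There are $(b-\ell h)_+(m+1-\ell k)_+$ pairs that are followed by at least $\ell$ others in their chain. Hence, for $\ell\geq1$,
\begin{align}\label{eq_S}
S_\ell(b,m):=d_0+\ldots+d_{\ell-1}=b(m+1)-(b-\ell h)_+(m+1-\ell k)_+.
\end{align}

The next lemma describes a generic series that agrees with $\eta$ up to a given order. Its proof ends with the classical use of Rolle's theorem in Birkhoff interpolation, see \cite{LJR}.

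\begin{lem}\label{lem_continuation}
Let $N_1,L\geq1$, and assume that
$$\forall\,\ell\geq1,\qquad S_\ell(b,m)\geq\min(\ell N_1,L).$$
Then there exists a $(b,m,L)$-regular series congruent to $\eta$ modulo $z^{N_1}$.
\end{lem}

\begin{proof}
We look for a series $\zeta=\eta(1+\delta\phi)$, with $\phi=z^{N_1}\exp(\beta z)$ and $\delta,\beta\in\Q\setminus\{0\}$. We use twice that a finite family of vectors spans $\Q[z]/(z^L)$ if it is close enough to a spanning family.

Let $\sigma$ have multiplicity greater than $\nu$, and let $(i,j)$ be the first term of its chain. The image of $V_{b,m}$ under $X\mapsto\zeta$ contains
$$w^\sigma(1+\delta\phi)^j\left(\frac{(1+\delta\phi)^k-1}{k\delta}\right)^\nu,$$
which tends to $w^\sigma\phi^\nu$ as $\delta\to0$. It is thus enough to find $\beta$ such that the spaces $\phi^\nu W_\nu$ together span $\Q[z]/(z^L)$.

By \eqref{eq_vandermonde}, the space $W_\nu$ has a basis of the form $z^i+O(z^{i+1})$, with $0\leq i<d_\nu$. We multiply these vectors by $\phi^\nu$, apply the automorphism $z\mapsto z/\beta$, and multiply by $\beta^{\nu N_1+i}$. As $\beta\to+\infty$, the resulting vectors tend to
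\begin{align}\label{eq_limit_family}
z^{\nu N_1+i}\exp(\nu z),\qquad\nu\geq0,\quad0\leq i<d_\nu.
\end{align}

Suppose that the family \eqref{eq_limit_family} does not span $\Q[z]/(z^L)$. It is then annihilated by a linear form $g\mapsto\big(f(\frac{d}{dz})g\big)(0)$, where $f$ is a non-zero polynomial of degree $D<L$. This means that $f^{(\nu N_1+i)}(\nu)=0$ for $0\leq i<d_\nu$. We claim that, for $s\in\llbracket0,D\rrbracket$ and $\ell=\floor{s/N_1}+1$, the polynomial $f^{(s)}$ has at least $S_\ell(b,m)-s$ zeros in $[0,\ell-1]$, counted with multiplicity. This is true for $s=0$. By Rolle's theorem, each differentiation loses at most one zero in the current interval. When $s$ reaches $\nu N_1$, the new endpoint $\nu$ contributes $d_\nu$ further zeros. The claim follows by induction.

Since $f^{(D)}$ is a non-zero constant, we obtain $S_\ell(b,m)\leq D<\min(\ell N_1,L)$ for $\ell=\floor{D/N_1}+1$. This contradicts the assumption.
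\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_degree_one}]
Let $N$ be large with $a=\gamma N\in\Z$. We take $k=1$ and $h=N-a-1$, so that $1\leq h<a$. Since $S_1(a,1)=a+h<N$, no series congruent to $\eta=w^h$ modulo $z^N$ is $(a,1,N)$-regular. These series form an affine space, so it is enough to satisfy each regularity condition separately.

Let $b\geq\theta_mL+m+1$. We check the assumption of Lemma~\ref{lem_continuation} with $N_1=N$. If $b\leq\ell h$ or $\ell\geq m+1$, then $S_\ell(b,m)=b(m+1)\geq L$. Otherwise
\begin{align*}
S_\ell(b,m)=\ell b+\ell h(m+1-\ell)&\geq\ell\theta_mL+(m+1-\ell)(1-\gamma)\ell N\\
&\geq\big(\ell\theta_m+(m+1-\ell)(1-\gamma)\big)\min(\ell N,L).
\end{align*}
The factor in front of the minimum is an affine function of $\ell$. It is at least $1$ for $\ell=1$ by hypothesis, and for $\ell=m+1$ because $\theta_m\geq\frac1{m+1}$. So it is at least $1$ in between.
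\end{proof}

\subsection{A family of series with a good approximation in degree \texorpdfstring{$n$}{n}}

We fix positive integers $n$, $a$, $M$ and we set $N=2M$. Let $U$ be the set of $\eta\in\Q[z]/(z^N)$ for which the linear map
$$V_{a,n}\longrightarrow\Q[z]/(z^N)\times\Q[z]/(z^M),\qquad P\longmapsto\big(P(z,\eta),\ \partial_XP(z,\eta)\big)$$
is injective. For $\eta\in U$, let $\YY_\eta$ be the space of pairs $(y,y')\in\Q[z]/(z^N)\times\Q[z]/(z^M)$ such that
$$\forall\, P\in V_{a,n},\qquad[z^{N-1}]\,yP(z,\eta)+[z^{M-1}]\,y'\partial_XP(z,\eta)=0.$$
Here the prime does not denote a derivative. We define $\ZZ$ as the set of series $\zeta\in\Q[[z]]$ such that
$$\zeta\equiv\eta+z^M\frac{y'}{y}\pmod{z^N}\qquad\text{for some }\eta\in U\text{ and }(y,y')\in\YY_\eta\text{ with }y(0)\neq0.$$

\begin{lem}\label{lem_family}
No element of $\ZZ$ is $(a,n,N)$-regular. If finitely many regularity conditions are each satisfied by some element of $\ZZ$, then some element of $\ZZ$ satisfies all of them.
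\end{lem}

\begin{proof}
Since $N=2M$, Taylor's formula gives $yP(z,\zeta)\equiv yP(z,\eta)+z^My'\partial_XP(z,\eta)$ modulo $z^N$. So the non-zero linear form $g\mapsto[z^{N-1}]\,yg$ vanishes at $P(z,\zeta)$ for every $P\in V_{a,n}$. This is the first assertion.

In coordinates, $\YY_\eta$ is the kernel of a matrix $B_\eta$ with $a(n+1)$ rows, whose entries are polynomials in the coefficients of $\eta$. We have $\eta\in U$ exactly when these rows are independent, that is, when $\det(B_\eta B_\eta^\intercal)\neq0$. In that case the elements of $\YY_\eta$ are the vectors
$$(y,y')=v-B_\eta^\intercal(B_\eta B_\eta^\intercal)^{-1}B_\eta v,\qquad v\in\Q^{N+M}.$$
Modulo any fixed power of $z$, the set $\ZZ$ is therefore parametrized by rational functions of free variables, namely $\eta$, $v$ and the coefficients of $\zeta$ of index at least $N$. They are only subject to $\det(B_\eta B_\eta^\intercal)\neq0$ and $y(0)\neq0$. A regularity condition that holds at one point of $\ZZ$ provides a minor which is a non-zero rational function of these variables. Finitely many non-zero rational functions are defined and non-zero at a common rational point.
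\end{proof}

We now show that $\ZZ$ contains certain binomial series, and that regularity can be tested on their perturbations.

\begin{lem}\label{lem_degeneration}
Let $\eta=w^{h/k}$ and let $S_\ell$ be given by \eqref{eq_S}. Assume that
\begin{align}\label{eq_hyp_degeneration}
S_1(a,n)<N,\qquad S_2(a,n)=a(n+1),\qquad a(n+1)-S_1(a,n)<M,
\end{align}
and set $r=N-1-S_1(a,n)$.
\begin{enumerate}[label=(\roman*)]
\item Every series congruent to $\eta$ modulo $z^N$ belongs to $\ZZ$.
\item Let $b,m,L\geq1$ and $N_1=\max(M,\min(L,N)-r)$. If some $(b,m,L)$-regular series is congruent to $\eta$ modulo $z^{N_1}$, then $\ZZ$ contains a $(b,m,L)$-regular series.
\end{enumerate}
\end{lem}

\begin{proof}
We use the spaces $W_\nu$ attached to $V_{a,n}$. By \eqref{eq_hyp_degeneration}, all multiplicities are at most $2$, and we have $d_0<N$ and $d_1<M$. Let $K$ be the kernel of $P\mapsto P(z,\eta)$ on $V_{a,n}$. By \eqref{eq_vandermonde}, it is also the kernel of $P\mapsto P(z,\eta)\bmod z^N$. It has a basis made of one polynomial $w^iX^j-w^{i-h}X^{j+k}$ for each exponent $\sigma$ of multiplicity $2$. The map $P\mapsto\partial_XP(z,\eta)$ sends this polynomial to $-k\eta^{-1}w^\sigma$, so it is an isomorphism from $K$ onto $\eta^{-1}W_1$. As $d_1<M$, this space injects into $\Q[z]/(z^M)$. Hence $\eta\in U$.

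The elements $y\in\Q[z]/(z^N)$ such that $[z^{N-1}]\,yg=0$ for all $g\in W_0$ form a space of dimension $N-d_0=r+1$. By \eqref{eq_vandermonde}, no non-zero element of it is divisible by $z^{r+1}$. So all orders of vanishing from $0$ to $r$ occur:
\begin{align}\label{eq_yi}
\forall\, i\in\llbracket0,r\rrbracket,\qquad\exists\,(y_i,0)\in\YY_\eta,\qquad\ord y_i=i.
\end{align}
The case $i=0$ proves (i). In the same way, there is $y_*'\in\Q[z]/(z^M)$ with $y_*'(0)\neq0$ and $[z^{M-1}]\,y_*'g=0$ for all $g\in\eta^{-1}W_1$. The linear form $P\mapsto[z^{M-1}]\,y_*'\partial_XP(z,\eta)$ vanishes on $K$, so it factors through $P(z,\eta)\bmod z^N$. Therefore
\begin{align}\label{eq_ystar}
\exists\,(y_*,y_*')\in\YY_\eta,\qquad y_*'(0)\neq0.
\end{align}

We turn to (ii). If $L\leq M$, then $\eta$ itself is regular and we use (i). Otherwise let $\tau=\min(L,N)-M\in\llbracket1,M\rrbracket$. We write the given regular series as
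$$\eta+z^Ms_0+z^{M+\tau}g,\qquad\deg s_0<\tau,\quad g\in\Q[[z]].$$
By the choice of $N_1$ we have $z^rs_0\equiv0$ modulo $z^\tau$. Consider the complex variety
$$\JJ=\big\{(y,y',s)\in(\YY_\eta\otimes\C)\times\C[z]_{<\tau}\ \big|\ \ord y\leq r,\ \ ys\equiv y'\ (\mathrm{mod}\ z^\tau)\big\}.$$
It contains $(y_r,0,s_0)$. It is defined by $\tau$ equations in an open subset of an affine space of dimension $\dim\YY_\eta+\tau$. Each of its irreducible components thus has dimension at least $\dim\YY_\eta$.

Let $i\in\llbracket1,r\rrbracket$. On the part of $\JJ$ where $\ord y=i$, we have $y\equiv0$ modulo $z^i$ and $y'(0)=0$. By \eqref{eq_yi} and \eqref{eq_ystar}, these are $i+1$ independent linear conditions on $\YY_\eta$. For given $(y,y')$, the possible $s$ form a set of dimension at most $i$. So this part has dimension less than $\dim\YY_\eta$. It follows that the points with $y(0)\neq0$ are Zariski dense in $\JJ$.

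The regularity of $\eta+z^Ms+z^{M+\tau}g$ is a non-empty open condition on $\JJ$. It therefore holds at a point with $y(0)\neq0$, where $s\equiv y'/y$ modulo $z^\tau$. The corresponding pairs $(y,y')$ form a non-empty Zariski open subset of $\YY_\eta\otimes\C$, so we can choose $(y,y')$ in $\YY_\eta$. If $L\geq N$, then $\tau=M$ and the resulting series belongs to $\ZZ$. If $L<N$, then $M+\tau=L$ and it is congruent modulo $z^L$ to an element of $\ZZ$, which is then regular too.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_degree_n}}

The hypotheses imply $n\geq k\geq2$ and
\begin{align}\label{eq_gamma}
\frac1{n+1}<\gamma<\frac{3}{2(n+1)}\leq\frac2{n+2}.
\end{align}
Let $N$ be a large integer such that
$$M=\frac N2,\qquad a=\gamma N,\qquad h=\frac{N-a}{n}-1$$
are integers. By \eqref{eq_gamma}, we have
\begin{align}\label{eq_h}
h<a\leq2h\qquad\text{and}\qquad(n+2)h\geq N.
\end{align}
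Since $\frac1{k+1}<\gamma<\frac12$ and $n\leq\frac{3k}2-1$, we also have
$$\frac{k(k+1)\gamma(1-\gamma)}{n}>\frac{k^2}{(k+1)n}\geq\frac{2k^2}{(k+1)(3k-2)}>\frac12.$$
For large $N$ this gives
\begin{align}\label{eq_M}
k\gamma(k+1)h\geq M.
\end{align}

We will show that $\ZZ$ contains a $(b,m,L)$-regular series in each of the following situations:
\begin{align}
&m>n\ \text{ or }\ m<k,&&\text{with}\quad b(m+1)\geq L;\label{eq_case_out}\\
&m=k,&&\text{with}\quad b\geq\gamma L+n.\label{eq_case_k}
\end{align}
Regularity is preserved when $m$ increases, so the second statement extends to $m\in\llbracket k,n\rrbracket$. As $\theta_m\geq\gamma$ for $m\leq n$, the proposition then follows from Lemma~\ref{lem_family}. Note that $b(m+1)\geq L$ also holds in \eqref{eq_case_k}, because $\gamma(k+1)>1$.

\medskip\noindent
\textbullet\ \underline{First case:} $m>n$, or $m=k$ and $L\leq(k+1)h$.

We use $\eta=w^h$, for which $S_\ell(b,m)=b(m+1)-(b-\ell h)_+(m+1-\ell)_+$. By \eqref{eq_gamma} and \eqref{eq_h},
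\begin{gather*}
S_1(a,n)=a+nh=N-n,\qquad S_2(a,n)=a(n+1),\\
a(n+1)-S_1(a,n)=((n+1)\gamma-1)N+n<M.
\end{gather*}
So \eqref{eq_hyp_degeneration} holds. In this case $(m+1)h\geq\min(N,L)$, and hence
$$S_\ell(b,m)\geq(m+1)\min(b,\ell h)\geq\min(L,\ell N).$$
We conclude by Lemma~\ref{lem_continuation} with $N_1=N$ and Lemma~\ref{lem_degeneration}~(i).

\medskip\noindent
\textbullet\ \underline{Second case:} $m<k$, or $m=k$ and $L>(k+1)h$.

We use $\eta=w^{1/k}$, for which $S_\ell(b,m)=b(m+1)-(b-\ell)_+(m+1-\ell k)_+$. Since $k\gamma<1$ and $n+1-k\leq k/2$,
\begin{gather*}
S_1(a,n)=ka+n+1-k<N,\qquad S_2(a,n)=a(n+1),\\
a(n+1)-S_1(a,n)=(a-1)(n+1-k)<\frac{ak}2<M.
\end{gather*}
So \eqref{eq_hyp_degeneration} holds, and $r=(1-k\gamma)N-(n+2-k)\geq(1-k\gamma)N-n$. By Lemma~\ref{lem_degeneration}~(ii), it is enough to check the assumption of Lemma~\ref{lem_continuation} with $N_1=\max(M,\min(L,N)-r)$.

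If $m<k$ or $\ell\geq2$, then $S_\ell(b,m)=b(m+1)\geq L$. It remains to treat $m=k$ and $\ell=1$. We have $M\leq k\gamma L$ by \eqref{eq_M}, and
$$\min(L,N)-r\leq k\gamma\min(L,N)+n.$$
Therefore $S_1(b,k)\geq kb\geq k\gamma L+n\geq N_1$. This completes the proof of Proposition~\ref{prop_degree_n}.\qed

\section{Construction of a real number with prescribed exponents}\label{sect_real}

This section is devoted to the following result.

\begin{prop}\label{prop_transfer}
Let $\NN$ be a set of positive integers. Assume that, for each $n\in\NN$, the property $\HH(n,\gamma)$ holds for values of $\gamma$ arbitrarily close to $\theta_n$. Then there exists $\xi\in\R$ such that
$$\forall\, m\geq1,\qquad\limsup_{t\to+\infty}\frac{\psi_m(t,\xi)}{t}\leq\theta_m,$$
with equality for every $m\in\NN$.
\end{prop}

In sections~\ref{subsect_special} and~\ref{subsect_prefix}, we fix $n$ and $\gamma$ satisfying $\HH(n,\gamma)$, an integer $m_0\geq n$, and $\eps>0$ with $\theta_1+3\eps<1$. The letter $m$ always denotes an element of $\llbracket1,m_0\rrbracket$ there, and we set $c_1=2m_0+4$.

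\subsection{Specialization of the series}\label{subsect_special}

\begin{lem}\label{lem_omega}
Let $N$ be one of the integers given by $\HH(n,\gamma)$. For every large enough integer $T$, there is a typical number $\omega$ such that
\begin{gather}
\psi_n(N\log T,\omega)\geq\gamma N\log T,\label{eq_omega_lower}\\
\forall\, m\in\llbracket1,m_0\rrbracket,\quad\forall\, t\geq0,\qquad\psi_m(t,\omega)\leq(\theta_m+3\eps)t+c_1\log T.\label{eq_omega_upper}
\end{gather}
\end{lem}

\begin{proof}
Fix an integer $R\geq m_0N/\eps$ and let $\zeta$ be given by $\HH(n,\gamma)$. We apply Lemma~\ref{lem_special}~(ii) for $L\in\llbracket1,R\rrbracket$ and $b=\lceil\theta_mL\rceil+2m_0$. Since $\psi_m$ is non-decreasing in $t$, we obtain for large $T$
\begin{align}\label{eq_zeta_upper}
\forall\, t\in[0,R\log T],\qquad\psi_m(t,\zeta_T)\leq\theta_mt+(c_1-1)\log T.
\end{align}
Let $I=[\zeta_T,\zeta_T+T^{-N}]$. By Lemma~\ref{lem_special}~(i), \eqref{eq_stable} and \eqref{eq_zeta_upper}, every $\omega\in I$ satisfies \eqref{eq_omega_lower}, and it satisfies \eqref{eq_omega_upper} for $t\leq N\log T$.

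Fix a typical number $\omega_0$, independent of $T$. The interval $I$ contains a number $\omega_*=(p+\omega_0)T^{-N}$ with $p\in\Z$. For $x\in\Lambda_m\setminus\{0\}$, the linear form $\tilde x:P\mapsto x(P(T^NX-p))$ belongs to $\Lambda_m\setminus\{0\}$ and satisfies $\|\tilde x\|_{t,\omega_0}\leq T^{mN}\|x\|_{t,\omega_*}$. For large $T$, Lemma~\ref{lem_limsup} then gives
\begin{align}\label{eq_star_upper}
\forall\, t\geq R\log T,\qquad\psi_m(t,\omega_*)\leq\psi_m(t,\omega_0)+mN\log T\leq(\theta_m+2\eps)t.
\end{align}
We apply Lemma~\ref{lem_nondiv} on $I$ to the functions $\psi_m(t,\cdot)$, with $t_0=\floor{N\log T}$. We take $u_t=\zeta_T$ if $t\leq R\log T$, and $u_t=\omega_*$ otherwise. For large $T$ we have $\kappa(t_0)<1$, so the conclusion of the lemma holds for some typical $\omega\in I$. Now \eqref{eq_omega_upper} follows from \eqref{eq_zeta_upper}, \eqref{eq_star_upper} and the inequality $\psi_m(t,\omega)\leq\psi_m(\floor t,\omega)+1$.
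\end{proof}

\subsection{Changing the first partial quotients}\label{subsect_prefix}

The bound \eqref{eq_omega_upper} is too weak when $t$ is of order $\log T$ or smaller. Moreover, we have no control on the position of $\omega$. We correct both defects by replacing the beginning of the continued fraction of $\omega$.

\begin{lem}\label{lem_step}
Let $\xi$ be typical. For every large enough integer $t_0$, there exist a typical number $\xi'$ and a real number $t_1>t_0$ such that
\begin{gather*}
|\xi'-\xi|\leq\tfrac12e^{-t_0},\qquad\psi_n(t_1,\xi')\geq(\gamma-\eps)t_1,\\
\forall\, m\in\llbracket1,m_0\rrbracket,\quad\forall\, t\geq t_0,\qquad\psi_m(t,\xi')\leq(\theta_m+6\eps)t.
\end{gather*}
\end{lem}

\begin{proof}
We set
$$c_2=\frac{c_1}{\eps},\qquad c_3=\frac{c_1+c_2}{1-\theta_1-3\eps}+1,$$
and we choose $N$ as in $\HH(n,\gamma)$ with $2nc_3+1\leq\eps N$. We first fix a large $t_0$, with $\kappa(t_0)\leq\frac1{32}$, and then take $T$ large in terms of all the previous data. Let $\omega$ be given by Lemma~\ref{lem_omega} and let $t_1=N\log T$. In this proof, the constants in $O(1)$ depend only on $m_0$.

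Let $p_j/q_j$ be the convergent of $\omega$ such that $q_j\leq T^{c_2}<q_{j+1}$. The vector $(q_j,p_j)$ shows that $\psi_1(\log(q_jq_{j+1}),\omega)\geq\log q_{j+1}$, so \eqref{eq_omega_upper} gives $q_{j+1}\leq T^{c_3-1}$. We write
$$\omega=g_0\sigma=\frac{p_j\sigma+p_{j+1}}{q_j\sigma+q_{j+1}},\qquad0<\sigma<1,\qquad Q=q_j\sigma+q_{j+1}\in[T^{c_2},T^{c_3}].$$

\medskip\noindent
\textbullet\ \underline{An auxiliary function.} For $u\in\R$ and $i\in\llbracket0,m\rrbracket$, let
$$F_{i,u}=Q^{m-2i}\big(1+u(X-\sigma)\big)^{m-i}(X-\sigma)^i.$$
These polynomials form a basis of $\R[X]_{\leq m}$ for every $u$. So, for $t\geq0$, the function
$$\Psi_m(t,u)=-\log\min_{x\in\Lambda_m\setminus\{0\}}\max\big(e^{-t}|x(F_{0,u})|,\ |x(F_{1,u})|,\ \ldots,\ |x(F_{m,u})|\big)$$
is of type $m$ in $u$. From the identity $F_{i,u'}=\sum_\ell\binom{m-i}{\ell}\big(Q^2(u'-u)\big)^\ell F_{i+\ell,u}$ we deduce
\begin{align}\label{eq_Psi_stable}
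|\Psi_m(t,u)-\Psi_m(t,u')|\leq m\log\big(1+Q^2|u-u'|\big).
\end{align}

Let $g=\left(\begin{smallmatrix}p'&p\\q'&q\end{smallmatrix}\right)\in\GL_2(\Z)$ with $1\leq q'\leq q$. We set $Q_g=q'\sigma+q$ and $u_g=q'/Q_g\in[0,1]$. The map $P\mapsto(q'X+q)^mP(gX)$ is an automorphism of the lattice $\Z[X]_{\leq m}$, and it sends $(X-g\sigma)^i$ to $\pm(Q_g/Q)^{m-2i}F_{i,u_g}$. Therefore
\begin{align}\label{eq_Psi_psi}
\psi_m(t,\omega)=\Psi_m(t,u_{g_0}),\qquad\text{and}\qquad\psi_m(t,g\sigma)=\Psi_m(t,u_g)+O(1)\quad\text{if }Q\leq q\leq2Q.
\end{align}
For such a matrix $g$, \eqref{eq_Psi_stable} gives
\begin{align}\label{eq_crude}
\forall\, t\geq0,\qquad|\psi_m(t,g\sigma)-\psi_m(t,\omega)|\leq2m\log Q+O(1).
\end{align}
The same computation bounds this difference independently of $t$ in every degree, so $g\sigma$ is typical by Lemma~\ref{lem_limsup}.

\medskip\noindent
\textbullet\ \underline{Choice of $g$.} Let $I=[\xi,\xi+\frac14e^{-t_0}]$, and let $\FF$ be the set of reduced fractions $p/q\in I$ with $Q\leq q\leq2Q$. The Farey fractions are equidistributed, so $\#\FF\sim\frac9{\pi^2}|I|Q^2$ as $Q\to+\infty$. In particular $\#\FF\geq\frac12|I|Q^2$ for large $T$. To $p/q\in\FF$ we attach the unique matrix $g$ as above with $p'q-pq'=1$.

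The elements of $\FF$ are at mutual distance at least $\frac14Q^{-2}$. The fraction $q'/q$ determines $p/q$ modulo $1$, so the fractions $q'/q$ are distinct as well. The number $u_g$ is the image of $q'/q$ under $v\mapsto v/(1+\sigma v)$, whose derivative on $[0,1]$ is at least $\frac14$. So the numbers $u_g$ are at mutual distance at least $\frac1{16}Q^{-2}$.

We consider the sets
\begin{align*}
G&=\{v\in I\mid\psi_m(t,v)\leq\psi_m(t,\xi)+\eps t\ \text{ for all $m$ and all integers }t\geq t_0\},\\
G'&=\{u\in[0,1]\mid\Psi_m(t,u)\leq\Psi_m(t,u_{g_0})+\eps t\ \text{ for all $m$ and all integers }t\geq\floor{\log Q}\}.
\end{align*}
Lemma~\ref{lem_nondiv} gives $|I\setminus G|\leq\frac1{32}|I|$ and $|[0,1]\setminus G'|\leq\kappa(\floor{\log Q})$. The open intervals of radius $\frac18Q^{-2}$ centred at the elements of $\FF$ are disjoint, and at least half of each lies in $I$. So at most $\frac14|I|Q^2$ of them miss $G$. Likewise, at most $32\kappa(\floor{\log Q})Q^2$ of the open intervals of radius $\frac1{32}Q^{-2}$ centred at the $u_g$ miss $G'$. For large $T$, these two numbers add up to less than $\#\FF$. We can thus choose $p/q\in\FF$ within $Q^{-2}$ of a point of $G$, and such that $u_g$ is within $Q^{-2}$ of a point of $G'$.

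\medskip\noindent
\textbullet\ \underline{Conclusion.} Let $\xi'=g\sigma$. We have $|\xi'-p/q|=\sigma/(qQ_g)\leq Q^{-2}$. Hence $|\xi'-\xi|\leq\frac12e^{-t_0}$, and $\xi'$ is within $2Q^{-2}\leq Q^{-1}$ of a point of $G$. For $t_0\leq t\leq\log Q$, \eqref{eq_stable} gives
$$\psi_m(t,\xi')\leq\psi_m(t,\xi)+\eps t+O(1)\leq(\theta_m+2\eps)t,$$
because $\xi$ is typical and $t_0$ is large. For $t\geq\log Q$, we have $c_1\log T\leq\eps t$. So \eqref{eq_Psi_stable}, \eqref{eq_Psi_psi} and \eqref{eq_omega_upper} give
$$\psi_m(t,\xi')\leq\psi_m(t,\omega)+\eps t+O(1)\leq(\theta_m+6\eps)t.$$
Finally, by \eqref{eq_omega_lower} and \eqref{eq_crude},
\[\psi_n(t_1,\xi')\geq\gamma t_1-(2nc_3+1)\log T\geq(\gamma-\eps)t_1.\qedhere\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop_transfer}}

If $\NN$ is empty, any typical number is suitable. Otherwise, let $(n_\ell)_{\ell\geq1}$ be a sequence in $\NN$ that takes each value of $\NN$ infinitely often. We choose positive numbers $\eps_\ell\to0$ with $\theta_1+3\eps_\ell<1$, and numbers $\gamma_\ell$ such that $\HH(n_\ell,\gamma_\ell)$ holds and $|\gamma_\ell-\theta_{n_\ell}|\leq\eps_\ell$.

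We start from a typical number $\xi_0$ and apply Lemma~\ref{lem_step} repeatedly, with $n_\ell$, $\gamma_\ell$, $\eps_\ell$ and $m_0=\max(\ell,n_\ell)$ at step $\ell$. We obtain typical numbers $\xi_\ell$, integers $s_\ell$ and real numbers $t_\ell$ with $s_\ell<t_\ell<s_{\ell+1}$, such that
\begin{gather*}
|\xi_\ell-\xi_{\ell-1}|\leq\tfrac12e^{-s_\ell},\qquad\psi_{n_\ell}(t_\ell,\xi_\ell)\geq(\theta_{n_\ell}-2\eps_\ell)t_\ell,\\
\forall\, m\in\llbracket1,\ell\rrbracket,\quad\forall\, t\geq s_\ell,\qquad\psi_m(t,\xi_\ell)\leq(\theta_m+6\eps_\ell)t.
\end{gather*}
The sequence $(\xi_\ell)$ converges to a real number $\xi$ with $|\xi-\xi_\ell|\leq e^{-s_{\ell+1}}$. By \eqref{eq_stable},
$$\forall\, m\geq1,\quad\forall\, t\in[s_\ell,s_{\ell+1}],\qquad|\psi_m(t,\xi)-\psi_m(t,\xi_\ell)|\leq m.$$
This gives the upper bound for every $m$. For $m\in\NN$, the times $t_\ell$ with $n_\ell=m$ give the equality.\qed

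\section{Proofs of Theorem~\ref{theo_main} and Corollary~\ref{cor_box}}\label{sect_proofs}

\begin{proof}[Proof of Theorem~\ref{theo_main}]
We already know that \eqref{eq_conditions} is necessary. Assume \eqref{eq_conditions} and \eqref{eq_range}, and set $\theta_m=\lambda_m/(1+\lambda_m)$. This sequence is non-increasing, and $\frac1{m+1}\leq\theta_m<1$. The inequality $\lambda_m\geq(\lambda_1-m+1)/m$ reads $1-\theta_m\leq m(1-\theta_1)$.

Let $\NN$ be the set of integers $n$ such that $\lambda_n>1/n$ and either $n=1$ or $\lambda_n\leq1/\floor{(2n+1)/3}$. If $1\in\NN$, then Proposition~\ref{prop_degree_one} gives $\HH(1,\gamma)$ for values of $\gamma$ arbitrarily close to $\theta_1$. Let $n\in\NN$ with $n\geq2$. Then
$$\frac1{n+1}<\theta_n\leq\frac1{k_0},\qquad\text{where}\quad k_0=\floor{\frac{2n+1}3}+1\geq\frac23(n+1).$$
Let $\gamma\in(\frac1{n+1},\theta_n)$ be a rational number such that $1/\gamma$ is not an integer. The integer $k=\floor{1/\gamma}$ lies in $\llbracket k_0,n\rrbracket$, so $\HH(n,\gamma)$ holds by Proposition~\ref{prop_degree_n}.

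Proposition~\ref{prop_transfer} and Lemma~\ref{lem_limsup} now provide $\xi\in\R$ with $\lambda_n(\xi)\leq\lambda_n$ for all $n$, and with equality for $n\in\NN$. By \eqref{eq_range}, $\lambda_n(\xi)$ tends to $0$. On the other hand, Dirichlet's theorem shows that all the exponents of an algebraic number of degree $d$ are at least $1/d$. So $\xi$ is transcendental.

Finally, if $n\notin\NN$, then $\lambda_n$ equals $1/n$ or $(\lambda_1-n+1)/n$, and it equals $1$ if $n=1$. In particular $\lambda_1(\xi)=\lambda_1$ in all cases. The inequalities \eqref{eq_conditions} for $\xi$ then give $\lambda_n(\xi)\geq\lambda_n$ for every $n\notin\NN$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_box}]
A sequence in the product is non-increasing. It satisfies \eqref{eq_range} because $\floor{(2n+1)/3}\leq n-1$ for $n\geq2$. For $n\geq2$, the number $(\lambda_k-n+1)/n$ is at most $1/n$ if $k=1$, and at most $0$ if $k\geq2$. So \eqref{eq_conditions} holds and Theorem~\ref{theo_main} applies.

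Conversely, take a sequence in the joint spectrum that differs from $(1/m)_{m\geq1}$ only at the index $n$. If $n\geq2$, then $\frac1n\leq\lambda_n\leq\lambda_{n-1}=\frac1{n-1}$. If $n=1$, then $1\leq\lambda_1\leq2\lambda_2+1=2$. So no factor of the product can be enlarged.
\end{proof}

\begin{req}\label{req_limit}
Suppose that $\max_{i\leq n}\|q\xi^i\|_\Z\leq q^{-\lambda}$. Dirichlet's theorem gives a positive integer $q'\leq q^{\lambda/2}$ with $\|q'q\xi^{n+1}\|_\Z\leq q^{-\lambda/2}$. The denominator $q'q$ yields the simplest of the going-up inequalities studied in \cite{BB} and \cite{Schleischitz_up}:
$$\lambda_{n+1}(\xi)\geq\frac{\lambda_n(\xi)}{2+\lambda_n(\xi)}.$$
In particular, $\lambda_n(\xi)>2/n$ forces $\lambda_{n+1}(\xi)>1/(n+1)$. Now let $n\geq3$ and $2/n<\lambda<1$. The sequence defined by $\lambda_m=\max(1/m,\lambda)$ for $m\leq n$ and $\lambda_m=1/m$ for $m>n$ satisfies \eqref{eq_conditions}, but it does not belong to the joint spectrum. The range of Theorem~\ref{theo_main} is therefore optimal for $n$ large up to a factor $\frac43+o(1)$.
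\end{req}

\bigskip
\noindent Keywords: Simultaneous approximation, Diophantine exponents, Pad\'e approximation

\noindent MSC: Primary 11J13, Secondary 11J82, 11J61

\end{document}
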